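\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{thm}

\newenvironment{eqc}{\begin{enumerate}[label={\upshape(\textit{\roman*})}]}{\end{enumerate}}
\newenvironment{prt}{\begin{enumerate}[label={\upshape(\alph*)}]}{\end{enumerate}}
\newcommand{\imp}[2]{$(#1)\Rightarrow(#2)$:}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gfcd}{Gfcd}
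\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\Rfd}{Rfd}
\DeclareMathOperator{\sfli}{sfli}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Co}{C}
\newcommand{\Homsg}{\Hom_{\mathrm{sg}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}_{\mathrm{b}}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\Ddef}{\mathsf{D}_{\mathrm{def}}}
\newcommand{\Kb}{\mathsf{K}_{\mathrm{b}}}
\newcommand{\Ktac}{\mathsf{K}_{\mathrm{tac}}}
\newcommand{\Cot}{\mathsf{Cot}}
\newcommand{\FC}{\mathsf{FlatCot}}
\newcommand{\Gor}{\mathsf{Gor}}
\newcommand{\StGor}{\mathsf{StGor}}
\newcommand{\Qcoh}{\mathsf{Qcoh}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
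\newcommand{\lra}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Buchweitz's equivalence for schemes]{Buchweitz's equivalence and its converse for quasi-compact quasi-separated schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen, Ding, Estrada, Hu, Li, and Thompson proved that a semi-separated noetherian scheme of finite Krull dimension is Gorenstein exactly when a natural functor into its singularity category is an equivalence. We remove all three hypotheses. On any quasi-compact quasi-separated scheme, the functor is an equivalence if and only if injective modules over the affine open subsets have finite flat dimension. For noetherian schemes the functor itself can be dispensed with: the singularity category has countable coproducts if and only if the scheme is Gorenstein of finite Krull dimension. We also give the form of the equivalence that characterizes Gorenstein schemes of arbitrary dimension.
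\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Buchweitz \cite{Buc} described the singularity category of a Gorenstein ring both as a stable category and as a homotopy category of totally acyclic complexes. Converses were proved by Beligiannis \cite{Bel} and by Bergh, Jorgensen, and Oppermann \cite{BJO}. The transfer of these results to schemes was begun by Murfet and Salarian \cite{MS}, continued in \cite{CET21}, and completed by Christensen, Ding, Estrada, Hu, Li, and Thompson \cite{CDEHLT}. The last paper constructs a fully faithful functor
\[
  \Phi\colon \StGor(X) \lra \Dsg(X)=\Db(\Cot(X))/\Kb(\FC(X))
\]
from the stable category of Gorenstein flat-cotorsion sheaves to a singularity category made from cotorsion sheaves. Its main result \cite[Thm.~4.2]{CDEHLT} concerns a scheme $X$ that is noetherian, semi-separated, and of finite Krull dimension. It says that $\Phi$ is an equivalence if and only if $X$ is Gorenstein, if and only if all sheaves on $X$ have finite Gorenstein flat-cotorsion dimension. In that case one has
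\begin{equation}\tag{$\diamond$}
  \Dsg(X)\simeq\StGor(X)\simeq\Ktac(\FC(X))\,.
\end{equation}
Later work on Gorenstein dimensions of sheaves, such as \cite{EO}, also takes place on semi-separated noetherian schemes. The purpose of this paper is to do without the three hypotheses.

Semi-separatedness is needed even to state the theorem. Indeed, Sl\'avik and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Thm.~2.2]{SS} proved that a quasi-compact quasi-separated scheme with enough flat quasi-coherent sheaves is semi-separated. We show that the flat--cotorsion theory nevertheless exists on every quasi-compact quasi-separated scheme, provided that one allows cotorsion objects to be complexes. This yields a functor $\Phi$ and a dimension, $\Gfcd$, which are those of \cite{CDEHLT} when $X$ is semi-separated. The invariant that governs them is
\[
  \sfli X=\sup\{\fd_{\OO_X(U)}E \mid U\subseteq X \text{ is affine open and $E$ is an injective $\OO_X(U)$-module}\}.
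\]
Theorem~\ref{thm:main} says that $\Phi$ is an equivalence if and only if $\sfli X$ is finite, and that
\[
  \sup\{\Gfcd M\mid M\text{ is a quasi-coherent sheaf on }X\}=\sfli X
\]
always holds. For a noetherian scheme, finiteness of $\sfli X$ means that $X$ is Gorenstein of finite Krull dimension, so finite dimension moves from the hypotheses to the conclusion. The affine case is not what is new here: for a commutative ring, $\sfli$ is the Gorenstein weak global dimension by work of Emmanouil \cite{Emm}, and its relation to $\Gfcd$ is studied in \cite{CELTW,CELTWY}.

The converse in \cite{CDEHLT} is a statement about the particular functor $\Phi$. For noetherian schemes we prove a stronger one, Theorem~\ref{thm:coprod}. If the categories in $(\diamond)$ are equivalent by any functors whatever, or if $\Dsg(X)$ merely has countable coproducts, then $X$ is Gorenstein of finite Krull dimension. In particular, the compact generation observed in \cite[Rmk.~4.3]{CDEHLT} characterizes these schemes. This should be contrasted with Krause's stable derived category \cite{Kr05}, which is compactly generated without any Gorenstein assumption. Example~\ref{exa:nonnoeth} shows that Theorem~\ref{thm:coprod} does not extend to non-noetherian schemes.

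The paper is organized as follows. Cotorsion objects are introduced in Section~\ref{sec:cot}, and the functor $\Phi$ in Section~\ref{sec:sg}. In Section~\ref{sec:main} we show that $\Gfcd$ can be computed locally and deduce the main theorem. Section~\ref{sec:coprod} deals with noetherian schemes. In Section~\ref{sec:inf} we identify a subcategory of $\Dsg(X)$ that is the image of $\Phi$ precisely when $X$ is Gorenstein, of finite dimension or not. The comparison with the definitions in \cite{CDEHLT} is made in an appendix.
\[ *\ \ *\ \ * \]
Rings are commutative, schemes are quasi-compact and quasi-separated, and sheaves are quasi-coherent. We fix a non-empty scheme $X$ and a covering by affine open subsets $j_k\colon U_k\to X$ for $1\le k\le r$. The derived category of $\OO_X$-complexes with quasi-coherent homology is written $\D(X)$, its hom-sets are written $\Hom$, and $\Db(X)$ is the subcategory of complexes with bounded homology. If $X$ is semi-separated or noetherian, then $\D(X)$ is the derived category of $\Qcoh(X)$; see \cite[Tags 08DB and 09T4]{Stacks}. Sheaves on $\Spec A$ are identified with $A$-modules.

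Grading is homological, and $\sup M$ and $\inf M$ are the supremum and infimum of $\{n\mid \HH_n(M)\ne0\}$. Hard truncations of a complex $P$ are written $P_{\ge n}$ and $P_{<n}$, and $\Co_n(P)$ is the cokernel of $P_{n+1}\to P_n$. We abbreviate a distinguished triangle to $M'\to M\to M''$ and then call $M$ an \emph{extension} of $M'$ and $M''$. The \emph{fibre} of a morphism $\alpha$ is $\Sigma^{-1}\Cone\alpha$. By the octahedral axiom, the cone of a composite is an extension of the cones of its factors; we use this without comment. The $3\times3$ lemma is \cite[Prop.~1.1.11]{BBD}.

\section{Cotorsion objects in the derived category}
\label{sec:cot}

\noindent
The \emph{flat dimension} of $M\in\D(X)$ is
\[
  \fd M=\sup\{\sup(N\Lt_{\OO_{X,x}}M_x)\mid x\in X\text{ and $N$ is an $\OO_{X,x}$-module}\}\,.
\]
On an affine scheme this is the flat dimension of Avramov and Foxby \cite{AF}. One has $\sup M\le\fd M$ and $\fd\Sigma M=\fd M+1$. The complexes of flat dimension at most $n$ are closed under extensions, coproducts, and direct summands.

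\begin{fct}
\label{fct:push}
Let $f\colon Y\to X$ be a flat morphism. We write $f_*\colon\D(Y)\to\D(X)$ for the \emph{derived} direct image. It is right adjoint to $f^*$ and commutes with restriction to open subsets of $X$. There is an integer $c$ with
\[
  \inf M-c\le\inf f_*M\qquad\text{and}\qquad \sup f_*M\le\sup M
\]
for all $M\in\D(Y)$, and one has $N\Lt f_*M\cong f_*(f^*N\Lt M)$ for $N\in\D(X)$; see \cite[Tags 08D5 and 08EU]{Stacks}. Taking $X$ affine and $N$ a module, one sees that $f_*$ does not increase flat dimension. Neither does $f^*$.
\end{fct}

\begin{dfn}
\label{dfn:cot}
Set
\begin{align*}
  \sfF(X)&=\{F\in\D(X)\mid \fd F\le0\}\,,\\
  \Cot(X)&=\{C\in\D(X)\mid \sup C\le0\text{ and }\Hom(F,\Sigma C)=0\text{ for all }F\in\sfF(X)\}\,,
\end{align*}
and $\FC(X)=\sfF(X)\cap\Cot(X)$. Objects in the last two categories are called \emph{cotorsion} and \emph{flat-cotorsion}, respectively.
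\end{dfn}

The three categories are closed under extensions and direct summands. By Fact~\ref{fct:push} and adjunction, they are preserved by $f_*$ for every flat morphism $f$. For $C\in\Cot(X)$ the definition yields
\begin{equation}
  \label{eq:orth}
  \Hom(F,\Sigma^nC)=0\quad\text{whenever}\quad \fd F<n\,.
\end{equation}

\begin{lem}
\label{lem:affine}
Let $X=\Spec A$. Every cotorsion $A$-module belongs to $\Cot(X)$. Every complex $M$ with $\sup M\le0$ admits a morphism in $\D(X)$ to a cotorsion module whose cone is in $\sfF(X)$.
\end{lem}

\begin{proof}
Let $P$ be a semi-projective resolution of $F\in\sfF(X)$. Then $P_{\ge0}$ is a projective resolution of $\Co_0(P)$, and this module is flat; see \cite[Thm.~2.4.F]{AF}. For a cotorsion module $C$ one thus has $\Hom(F,\Sigma C)\cong\Ext^1_A(\Co_0(P),C)=0$.

Now let $P$ be a semi-projective resolution of $M$. The cone of $M\cong P\to P_{\ge0}\cong\Co_0(P)$ is the semi-projective complex $\Sigma P_{<0}$, which is in $\sfF(X)$. Compose this morphism with an embedding of $\Co_0(P)$ into a cotorsion module with flat cokernel; such an embedding exists by \cite{BEE}.
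\end{proof}

The next result stands in for completeness of the flat cotorsion pair; the triangles it provides are weight decompositions in the style of Bondarko \cite{Bon}. The proof is a derived version of a gluing argument of Positselski for semi-separated schemes; see \cite[Lem.~A.1]{EP} and \cite[Sec.~4.1]{Pos}. For such schemes Corollary~\ref{cor:structure}(b) is also due to him.

\begin{thm}
\label{thm:complete}
For every $M\in\D(X)$ with $\sup M\le0$ there are triangles
\[
  M\lra C\lra F\qquad\text{and}\qquad C'\lra F'\lra M
\]
with $C,C'\in\Cot(X)$ and $F,F'\in\sfF(X)$. One can choose $C$ to be an iterated extension of objects $j_{1*}C_1,\dots,j_{r*}C_r$, where $C_k$ is a cotorsion $\OO_X(U_k)$-module. If $M$ is in $\sfF(X)$, then the modules $C_k$ can be chosen flat as well.
\end{thm}

\begin{proof}
Set $V_k=U_1\cup\dots\cup U_k$ and $M_0=M$. We construct morphisms $M_k\to M_{k-1}$ with cone $j_{k*}C_k$ such that $\sup M_k\le0$ and $\fd(M_k|_{V_k})\le-1$ hold.

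Given $M_{k-1}$, Lemma~\ref{lem:affine} provides a triangle
\[
  M_{k-1}|_{U_k}\lra C_k\lra F_k
\]
with $C_k$ a cotorsion module and $F_k\in\sfF(U_k)$. Let $M_k$ be the fibre of the adjoint morphism $M_{k-1}\to j_{k*}C_k$. It is an extension of $\Sigma^{-1}j_{k*}C_k$ and $M_{k-1}$, so $\sup M_k\le0$ holds. On $U_k$ it is isomorphic to $\Sigma^{-1}F_k$, which has flat dimension at most $-1$. The displayed triangle shows that $C_k$ is flat on $U_k\cap V_{k-1}$. By Fact~\ref{fct:push} the complex $j_{k*}C_k$ therefore has flat dimension at most $0$ on $V_{k-1}$, and so $M_k$ has flat dimension at most $-1$ on $V_{k-1}$ too. This completes the construction. Notice that if $M_{k-1}$ is in $\sfF(X)$, then $C_k$ is flat and $M_k$ is in $\sfF(X)$.

The cone $C$ of $M_r\to M$ has the stated form and hence is cotorsion. With $F=\Sigma M_r$ this gives the first triangle. To get the second, apply the first to $\Sigma^{-1}M$ and rotate.
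\end{proof}

\begin{cor}
\label{cor:structure}
The following assertions hold.
\begin{prt}
\item There is an integer $c\ge0$ with $\inf C\ge-c$ for all $C\in\Cot(X)$.
\item The flat-cotorsion objects are the direct summands of the objects $\bigoplus_{k}j_{k*}W_k$, where $W_k$ is a flat-cotorsion $\OO_X(U_k)$-module.
\item If $X$ is semi-separated, then $\Cot(X)$ and $\FC(X)$ are the usual categories of cotorsion sheaves and flat-cotorsion sheaves.
\end{prt}
\end{cor}

\begin{proof}
For $M\in\Cot(X)$ the first triangle in Theorem~\ref{thm:complete} splits. Thus (a) follows from Fact~\ref{fct:push}, and (b) follows because extensions of flat-cotorsion objects split.

In (c) the morphisms $j_k$ are affine, so one can take $c=0$. Every object of $\Cot(X)$ is hence a sheaf, and it is $\Ext^1$-orthogonal to flat sheaves by definition. Conversely, let $M$ be a cotorsion sheaf. In the triangle $M\to C\to F$ one has $\inf F\ge0$ and $\fd F\le0$, so $F$ is a flat sheaf. Thus $M$ is a direct summand of $C$.
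\end{proof}

From now on $c$ denotes an integer as in part (a).

\begin{exa}
Let $X=U_1\cup U_2$ be the affine plane over a field with the origin doubled. Let $W$ be the completion of $\OO_X(U_1)$ at the ideal $\fm$ of the origin. The flat-cotorsion object $j_{1*}W$ is not a sheaf: on $U_2$ its homology in degree $-1$ is the local cohomology module $\HH^2_\fm(W)\neq0$.
\end{exa}

\section{Gorenstein objects and the singularity category}
\label{sec:sg}

\noindent
We now read the definitions from \cite{CDEHLT,CELTWY,CET20} with triangles in place of short exact sequences. Gorenstein objects and singularity categories relative to a presilting subcategory have been studied by Wei \cite{Wei} and by Iyama and Yang \cite{IY}. Full faithfulness in Theorem~\ref{thm:Phi} follows the pattern of their results.

\begin{dfn}
\label{dfn:gor}
Set
\[
  \sfL(X)=\{M\mid \sup M\le0\text{ and }\Hom(M,\Sigma^iW)=0\text{ for $i>0$ and }W\in\FC(X)\}.
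\]
An object $G$ is \emph{Gorenstein flat-cotorsion} if there are triangles
\begin{equation}
  \label{eq:tac}
  G_{n+1}\lra W_n\lra G_n\qquad(n\in\ZZ)
\end{equation}
with $G_0=G$, $W_n\in\FC(X)$, and $G_n\in\Cot(X)\cap\sfL(X)$. These objects form a category $\Gor(X)$. Its quotient by the morphisms that factor through flat-cotorsion objects is $\StGor(X)$. For $M\in\D(X)$ set
\[
  \Gfcd M=\inf\{n\mid\text{there is $\alpha\colon M\to\Sigma^nG$ with $G\in\Gor(X)$ and }\fd\Cone\alpha\le n\}.
\]
\end{dfn}

The category $\sfL(X)$ contains $\sfF(X)$ and is closed under extensions, coproducts, and $\Sigma^{-1}$. The category $\Gor(X)$ contains $\FC(X)$ and is closed under finite sums. A morphism $\alpha$ as above can be composed with $\Sigma^nG\to\Sigma^{n+1}G_1$, so such a morphism exists for every integer $n\ge\Gfcd M$. One has $\Gfcd\Sigma M=\Gfcd M+1$, and $\Gfcd M\le0$ implies $M\in\sfL(X)$. As is customary, a dimension is called finite if it is less than $\infty$.

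\begin{lem}
\label{lem:flatext}
Let $F\to M\to M''$ be a triangle with $F\in\sfF(X)$ and $\Gfcd M''\le0$. Then one has $\Gfcd M\le0$.
\end{lem}

\begin{proof}
Choose $M''\to G$ with $G\in\Gor(X)$ and cone in $\sfF(X)$. The fibre of the composite $M\to G$ is in $\sfF(X)$, so we may assume $M''=G$. Theorem~\ref{thm:complete} yields a triangle $F'\to F\to W$ with $\fd F'\le-1$ and $W\in\FC(X)$. The cone $N$ of the composite $F'\to M$ sits in a triangle $W\to N\to G$, which splits as $G$ is in $\sfL(X)$. Thus $N$ is in $\Gor(X)$, and the cone of $M\to N$ is $\Sigma F'\in\sfF(X)$.
\end{proof}

Call a class $\sfS\subseteq\sfL(X)$ \emph{admissible} if every $M\in\sfS$ sits in a triangle $M\to F\to M'$ with $F\in\sfF(X)$ and $M'\in\sfS$. The next criterion is useful because it does not require any object to be cotorsion, a property that is lost under restriction and coproducts.

\begin{prp}
\label{prp:crit}
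For $M\in\D(X)$ with $\sup M\le0$ the following are equivalent.
\begin{eqc}
\item $\Gfcd M\le0$.
\item $M$ belongs to an admissible class.
\item For every morphism $M\to C$ with $C\in\Cot(X)$ and cone in $\sfF(X)$, the object $C$ is in $\Gor(X)$.
\end{eqc}
\end{prp}

\begin{proof}
\imp{i}{ii} We show that the objects with $\Gfcd M\le0$ form an admissible class. Choose $\alpha\colon M\to G$ with cone in $\sfF(X)$ and triangles \eqref{eq:tac} for $G$. The cone $M'$ of the composite $M\to G\to W_{-1}$ sits in a triangle $\Cone\alpha\to M'\to G_{-1}$. Lemma~\ref{lem:flatext} yields $\Gfcd M'\le0$.

\imp{ii}{iii} Let $M\to F^0\to M'$ be a triangle with $F^0\in\sfF(X)$ and $M'$ in the same admissible class as $M$. Write $F$ for the cone of $M\to C$, and choose a triangle $M'\to C'\to F'$ as in Theorem~\ref{thm:complete}. As extensions, $C$ and $C'$ are in $\sfL(X)$. By \eqref{eq:orth} the composite $\Sigma^{-2}F'\to\Sigma^{-1}M'\to M\to C$ is zero, so there is a commutative square
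\[
  \begin{array}{ccc}
    \Sigma^{-1}M'&\lra&M\\
    \downarrow&&\downarrow\\
    \Sigma^{-1}C'&\lra&C\rlap{\,.}
  \end{array}
\]
The $3\times3$ lemma yields triangles
\[
  C\to W\to C'\,,\qquad F^0\to W\to F''\,,\qquad\text{and}\qquad F\to F''\to F'\,.
\]
The first shows that $W$ is cotorsion, and the other two show that it is in $\sfF(X)$. Repeating the argument with $M'\to C'$, and so on, one obtains the triangles \eqref{eq:tac} for $n<0$ with $G_0=C$.

For $n\ge0$ apply the second triangle in Theorem~\ref{thm:complete} successively to get triangles $G_{n+1}\to W_n\to G_n$. Here $W_n$ is an extension of cotorsion objects and hence flat-cotorsion. The object $G_{n+1}$ is an extension of $\Sigma^{-1}G_n$ and $W_n$ and hence in $\sfL(X)$.

\imp{iii}{i} Such a morphism exists by Theorem~\ref{thm:complete}.
\end{proof}

\begin{cor}
\label{cor:closure}
The category $\Gor(X)$ is closed under extensions. If $M$ is in $\sfF(X)$, or if $M$ is a coproduct in $\D(X)$ of objects from $\Gor(X)$, then $\Gfcd M\le0$ holds.
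\end{cor}

\begin{proof}
The two classes in the second assertion are evidently admissible. For the first, let $G'\to M\to G''$ be a triangle with $G',G''\in\Gor(X)$. In the notation of \eqref{eq:tac}, the composite $\Sigma^{-1}G''\to G'\to W'_{-1}$ is zero. Hence $\Sigma^{-1}G''\to G'$ and the zero morphism $\Sigma^{-1}W''_{-1}\to W'_{-1}$ are the rows of a commutative square. The $3\times3$ lemma yields triangles $M\to W'_{-1}\oplus W''_{-1}\to M'$ and $G'_{-1}\to M'\to G''_{-1}$. So the extensions of two objects from $\Gor(X)$ form an admissible class. As $M$ is cotorsion, Proposition~\ref{prp:crit}$(iii)$ applies to the identity on $M$.
\end{proof}

\begin{dfn}
\label{dfn:sg}
The \emph{singularity category} $\Dsg(X)$ is the Verdier quotient of $\Db(X)$ by the thick subcategory of complexes of finite flat dimension. Its hom-sets are written $\Homsg$. A morphism $M\to N$ in $\Dsg(X)$ has \emph{level at most $n$} if it equals $\sigma^{-1}\gamma$ for morphisms $\gamma\colon M\to N'$ and $\sigma\colon N\to N'$ in $\Db(X)$ with $\fd\Cone\sigma\le n$.
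\end{dfn}

For semi-separated $X$ this is the category from the introduction; see Proposition~\ref{prp:compare}. By Theorem~\ref{thm:complete} and Corollary~\ref{cor:structure}(a), every object in $\Dsg(X)$ is isomorphic to $\Sigma^nC$ for some $n\ge0$ and $C\in\Cot(X)$. For a cotorsion object $C=C_0$ the theorem further yields triangles
\begin{equation}
  \label{eq:syz}
  C_{n+1}\lra W_n\lra C_n\qquad(n\ge0)
\end{equation}
with $W_n\in\FC(X)$ and $C_n\in\Cot(X)$. Their connecting morphisms form a sequence $C\to\Sigma C_1\to\Sigma^2C_2\to\cdots$ of morphisms that are invertible in $\Dsg(X)$.

\begin{lem}
\label{lem:hom}
Let $M\in\Db(X)$ and $C\in\Cot(X)$, and fix triangles \eqref{eq:syz}.
\begin{prt}
\item The natural map $\varinjlim_n\Hom(M,\Sigma^nC_n)\to\Homsg(M,C)$ is bijective. For $n\ge0$, every morphism of level at most $n$ comes from $\Hom(M,\Sigma^nC_n)$.
\item If $M$ is in $\sfL(X)$, then one has $\Homsg(M,C)\cong\Hom(M,\Sigma C_1)$. Moreover, the map $\Hom(M,C)\to\Homsg(M,C)$ is surjective, and its kernel consists of the morphisms that factor through a flat-cotorsion object.
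\end{prt}
\end{lem}

\begin{proof}
(a): Let $\sigma\colon C\to N'$ have $\fd\Cone\sigma\le n$. By \eqref{eq:orth} the morphism $\sigma_n\colon C\to\Sigma^nC_n$ vanishes on the fibre of $\sigma$. Thus $\sigma_n=\tau\sigma$ holds for some $\tau$, and one has $\sigma^{-1}\gamma=\sigma_n^{-1}\tau\gamma$. This proves surjectivity and the claim about levels. A morphism $M\to\Sigma^nC_n$ that is zero in $\Dsg(X)$ factors through a complex $F$ of finite flat dimension. By \eqref{eq:orth} its image in $\Hom(M,\Sigma^mC_m)$ is zero for $m>\fd F$.

(b): There are exact sequences
\[
  \Hom(M,\Sigma^nW_n)\to\Hom(M,\Sigma^nC_n)\to\Hom(M,\Sigma^{n+1}C_{n+1})\to\Hom(M,\Sigma^{n+1}W_n).
\]
The last term vanishes for $n\ge0$ and the first for $n\ge1$. Now apply (a), and notice that flat-cotorsion objects are zero in $\Dsg(X)$.
\end{proof}

\begin{thm}
\label{thm:Phi}
The inclusion $\Gor(X)\subseteq\Db(X)$ induces a fully faithful functor
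\[
  \Phi\colon\StGor(X)\lra\Dsg(X)\,.
\]
Its essential image is a thick subcategory and consists of the objects $M\in\Db(X)$ with $\Gfcd M<\infty$. The essential image has coproducts, and for a family in $\Gor(X)$ the coproduct is the one formed in $\D(X)$.
\end{thm}

\begin{proof}
Full faithfulness is part of Lemma~\ref{lem:hom}(b). In $\Dsg(X)$ one has $\Sigma^nG_0\cong G_{-n}$ for all $n\in\ZZ$. The image is therefore closed under shifts and contains every $M\in\Db(X)$ with $\Gfcd M<\infty$. Conversely, by Lemma~\ref{lem:hom}(a) an isomorphism $M\to G$ in $\Dsg(X)$ comes from a morphism $M\to\Sigma^nG_n$, whose cone must have finite flat dimension. For $m\gg n$ the composite $M\to\Sigma^mG_m$ has a cone of flat dimension at most $m$, so $\Gfcd M$ is finite.

For $G',G''\in\Gor(X)$ every morphism $\Sigma^{-1}G''\to G'$ in $\Dsg(X)$ comes from $\D(X)$ by Lemma~\ref{lem:hom}(b), and its cone is in $\Gor(X)$ by Corollary~\ref{cor:closure}. Thus the image is a triangulated subcategory.

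Let $M$ be the coproduct in $\D(X)$ of a family $\{G^\lambda\}$ in $\Gor(X)$. It lies in the image by Corollaries \ref{cor:structure}(a) and \ref{cor:closure}. For $G\in\Gor(X)$, Lemma~\ref{lem:hom}(b) yields
\[
  \Homsg(M,G)\cong\Hom(M,\Sigma G_1)\cong\textstyle\prod_\lambda\Hom(G^\lambda,\Sigma G_1)\cong\prod_\lambda\Homsg(G^\lambda,G)\,,
\]
so $M$ is a coproduct in the image. Idempotents split in a triangulated category with countable coproducts \cite[Prop.~1.6.8]{Nee}, so the image is thick.
\end{proof}

We give $\StGor(X)$ the triangulated structure of its image. Following \cite{BJO,CDEHLT}, the Verdier quotient of $\Dsg(X)$ by this image is called the \emph{defect category} and written $\Ddef(X)$.

\section{Vanishing of the defect category}
\label{sec:main}

\noindent
We first show that $\Gfcd$ is a local invariant. The argument is modeled on the proof of \cite[Thm.~1.6]{CET21}, which treats Gorenstein flat sheaves on semi-separated noetherian schemes.

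\begin{thm}
\label{thm:local}
Let $M\in\D(X)$. For every flat morphism $f\colon Y\to X$ one has $\Gfcd f^*M\le\Gfcd M$, and there is an equality
\[
  \Gfcd M=\max_{1\le k\le r}\Gfcd(M|_{U_k})\,.
\]
\end{thm}

\begin{proof}
As $f_*$ preserves flat-cotorsion objects, $f^*$ maps $\sfL(X)$ to $\sfL(Y)$. It hence preserves admissible classes, and the inequality follows from Proposition~\ref{prp:crit}.

For the equality it now suffices to show that the class $\sfS$ of objects $M$ with $\Gfcd(M|_{U_k})\le0$ for all $k$ is admissible. It is contained in $\sfL(X)$ by Corollary~\ref{cor:structure}(b) and adjunction. For $M\in\sfS$ choose triangles $M|_{U_k}\to F_k\to N_k$ with $F_k\in\sfF(U_k)$ and $\Gfcd N_k\le0$. The object $F=\bigoplus_kj_{k*}F_k$ is in $\sfF(X)$; let $M'$ be the cone of the induced morphism $M\to F$. The morphism $M|_{U_k}\to F_k$ is the composite of $M|_{U_k}\to F|_{U_k}$ and the projection onto $F_k$, so there is a triangle
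\[
  \textstyle\bigoplus_{l\ne k}(j_{l*}F_l)|_{U_k}\lra M'|_{U_k}\lra N_k\,.
\]
By Lemma~\ref{lem:flatext} the object $M'$ belongs to $\sfS$.
\end{proof}

The next two lemmas settle the affine case. Results of this kind are known, see \cite{CELTW,CELTWY,Emm}; we include short proofs.

\begin{lem}
\label{lem:upper}
Let $A$ be a ring and $s\ge0$ an integer such that every injective $A$-module has flat dimension at most $s$. For every $A$-complex $M$ one has $\Gfcd M\le s+\sup M$.
\end{lem}

\begin{proof}
We first show that a flat-cotorsion module $W\neq0$ has $\id W\le s$. By induction on the injective dimension, a module of finite injective dimension has flat dimension at most $s$. Write $N^+=\Hom_\ZZ(N,\mathbb{Q}/\ZZ)$ and recall the equality $\fd N=\id N^+$. If $\fd N$ is finite, then one gets, in turn, $\fd N^+\le s$, $\id N^{++}\le s$, and $\fd N^{++}\le s$. The embedding $N\to N^{++}$ is pure, so also its cokernel has flat dimension at most $s$. Starting from $W$ one thus builds an exact sequence
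\[
  0\lra W\lra J_0\lra\cdots\lra J_{-s}\lra Z\lra0
\]
with $\id J_i\le s$ and $\fd Z\le s$. As $\Ext_A^{s+1}(Z,W)=0$ holds, the triangle $W\to J\to\Sigma^{-s}Z$ splits, so $m=\id W$ is finite. Choose a module $N$ with $\Ext_A^m(N,W)\ne0$ and embed it into an injective module $E$. The functor $\Ext^m_A(-,W)$ is right exact, so $\Ext^m_A(E,W)$ is non-zero. As $W$ is cotorsion, this forces $m\le\fd E\le s$.

It follows that the class $\sfS=\{M\mid\sup M\le-s\}$ is contained in $\sfL(\Spec A)$. For $M\in\sfS$ embed $\HH_{-s}(M)$ into an injective module $E$. The embedding is induced by a morphism $M\to\Sigma^{-s}E$. Its target has flat dimension at most $0$, and its cone is in $\sfS$. Thus $\sfS$ is admissible, and Proposition~\ref{prp:crit} applies.
\end{proof}

\begin{lem}
\label{lem:inj}
For an injective module $E$ over a ring one has $\Gfcd E=\fd E$.
\end{lem}

\begin{proof}
The inequality ``$\le$'' holds by Corollary~\ref{cor:closure}. Assume that $\alpha\colon E\to\Sigma^nG$ is a morphism as in Definition~\ref{dfn:gor}. Every Gorenstein flat-cotorsion module $G'$ embeds into a flat-cotorsion module, and homomorphisms $G'\to E$ extend along the embedding. Lemma~\ref{lem:hom}(b) hence yields $\Homsg(G',E)=0$. As $E$ is in the image of $\Phi$, it is zero in the singularity category, and then so is $G$. Since $\Phi$ is faithful, $G$ is flat-cotorsion, and $\fd E\le n$ follows.
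\end{proof}

\begin{thm}
\label{thm:main}
For every quasi-compact quasi-separated scheme $X$ the following conditions are equivalent.
\begin{eqc}
\item $\sfli X$ is finite.
\item $\Phi\colon\StGor(X)\to\Dsg(X)$ is an equivalence of triangulated categories.
\item The category $\Ddef(X)$ is zero.
\item $\Gfcd C$ is finite for all $C\in\Cot(X)$.
\item $\Gfcd M$ is finite for all $M\in\Qcoh(X)$.
\item $\Gfcd M$ is finite for all $M\in\D(X)$ with $\sup M<\infty$.
\end{eqc}
When they hold, one has $\Gfcd M\le\sfli X+\sup M$ for all $M\in\D(X)$. Whether or not they hold, $\sfli X$ can be computed from the sets $U_1,\dots,U_r$ alone, and
\[
  \sup\{\Gfcd M\mid M\in\Qcoh(X)\}=\sfli X=\sup\{\Gfcd C\mid C\in\Cot(X)\}\,.
\]
\end{thm}

\begin{proof}
Let $s\le\sfli X$ be the supremum of the flat dimensions of injective modules over the rings $\OO_X(U_k)$. If $s$ is finite, then Theorem~\ref{thm:local} and Lemma~\ref{lem:upper} yield $\Gfcd M\le s+\sup M$ for all $M$. So in any case both suprema in the statement are at most $s$.

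Let $j\colon U\to X$ be an affine open subset and $E$ an injective $\OO_X(U)$-module. The cotorsion object $j_*E$ and the sheaf $\HH_0(j_*E)$ both restrict to $E$ on $U$. By Theorem~\ref{thm:local} and Lemma~\ref{lem:inj} one has
\begin{equation}
  \label{eq:lower}
  \fd E\le\Gfcd j_*E\qquad\text{and}\qquad\fd E\le\Gfcd\HH_0(j_*E)\,.
\end{equation}
Thus both suprema are at least $\sfli X$. This proves the final assertions and shows that $(i)$ implies $(vi)$.

Condition $(vi)$ clearly implies $(v)$. By Theorem~\ref{thm:Phi} it also implies $(ii)$, conditions $(ii)$ and $(iii)$ are equivalent, and $(ii)$ implies $(iv)$. Finally, assume $(iv)$ or $(v)$. By \eqref{eq:lower} every injective $\OO_X(U_k)$-module has finite flat dimension. These dimensions are bounded, as a product of injective modules is injective and has each factor as a direct summand. Hence $\sfli X=s$ is finite.
\end{proof}

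A noetherian scheme is \emph{Gorenstein} if all its local rings are so. In view of Proposition~\ref{prp:compare}, the next corollary contains \cite[Thm.~4.2]{CDEHLT}.

\begin{cor}
\label{cor:noeth}
Let $X$ be noetherian. If $X$ is Gorenstein, then $\sfli X=\dim X$ holds, and otherwise $\sfli X$ is infinite. Thus the conditions in Theorem~\ref{thm:main} hold if and only if $X$ is Gorenstein of finite Krull dimension.
\end{cor}

\begin{proof}
Over a noetherian ring $A$, every injective module is a direct sum of injective hulls $E(A/\fp)$. Matlis duality yields $\fd E(A/\fp)=\id_{A_\fp}A_\fp$. This number is $\dim A_\fp$ if $A_\fp$ is Gorenstein and infinite otherwise.
\end{proof}

\begin{exa}
Let $a$ be a non-zerodivisor in a ring $A$. Every injective $A/(a)$-module is a summand of $\Hom_A(A/(a),E)\cong\Sigma^{-1}(A/(a)\Lt_AE)$ for some injective $A$-module $E$. So finiteness of $\sfli$ passes from $A$ to $A/(a)$. A polynomial ring in $n$ variables over a valuation domain $V$ has weak global dimension at most $n+1$. Hence the conditions in Theorem~\ref{thm:main} hold for every scheme that is locally cut out by a regular sequence in an open subset of an affine space over $V$. Such a scheme need not be noetherian, semi-separated, or of finite Krull dimension.
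\end{exa}

\section{Coproducts in the singularity category}
\label{sec:coprod}

\noindent
Except in the closing example, $X$ is noetherian in this section. We begin by supplying the third category in $(\diamond)$. The triangles \eqref{eq:tac} give rise to a complex $\cdots\to W_1\to W_0\to W_{-1}\to\cdots$ over the additive category $\FC(X)$. Let $\Ktac(\FC(X))$ be the homotopy category of the complexes that arise in this way. For semi-separated schemes, noetherian or not, it is equivalent to $\StGor(X)$ by \cite[Thm.~3.8]{CET20}. We make no such claim for schemes that are neither semi-separated nor noetherian.

\begin{prp}
\label{prp:frob}
For $G,G'\in\Gor(X)$ and $i<0$ one has $\Hom(G,\Sigma^iG')=0$. With the triangles in $\Gor(X)$ as short exact sequences, $\Gor(X)$ is a Frobenius category whose projective objects are the flat-cotorsion objects. There is a triangulated equivalence $\StGor(X)\simeq\Ktac(\FC(X))$.
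\end{prp}

\begin{proof}
Fix $i<0$. We first prove $\Hom(W,\Sigma^iW')=0$ for $W,W'\in\FC(X)$. By Corollary~\ref{cor:structure}(b) we may take $W=j_{k*}L$ and $W'=j_{l*}L'$ for flat-cotorsion modules $L$ and $L'$. The ring $A=\OO_X(U_l)$ is noetherian, so $L'^{++}$ is flat, and the pure embedding $L'\to L'^{++}$ splits. We may thus assume $L'=E^+$ with $E$ injective. With $K=W|_{U_l}$, adjunction yields
\[
  \Hom(W,\Sigma^iW')\cong\HH_i(K\Lt_AE)^+.
\]
The module $E$ is a sum of modules $E(A/\fp)$. If $\fp$ lies in $U_k$, then $K_\fp$ is a flat module, so $K\Lt_AE(A/\fp)$ has homology in degree $0$ only. If not, then $E(A/\fp)$ restricts to zero on $U_k\cap U_l$, and $K\Lt_AE(A/\fp)=0$ holds by the projection formula in Fact~\ref{fct:push}.

The triangles \eqref{eq:tac} for $G'$ now show that $\Hom(W,\Sigma^iG')$ is a quotient of $\Hom(W,\Sigma^{i-m}G'_{-m})$ for every $m\ge0$. The latter group is zero for $m\ge c$, as one then has $\inf W>\sup\Sigma^{i-m}G'_{-m}$. In turn, the triangles for $G$ show that $\Hom(G,\Sigma^iG')$ is a quotient of $\Hom(G_m,\Sigma^{i-m}G')$, which is zero for $m\ge c$ for the same reason.

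By a theorem of Dyer, see \cite[Prop.~2.5]{Jor}, an extension closed additive subcategory $\mathsf{E}$ of a triangulated category with $\Hom(\mathsf{E},\Sigma^{-1}\mathsf{E})=0$ is exact, with the triangles in $\mathsf{E}$ as short exact sequences. This applies to $\Gor(X)$ by Corollary~\ref{cor:closure}. Flat-cotorsion objects are projective and injective in $\Gor(X)$, and by \eqref{eq:tac} there are enough of them. So $\Gor(X)$ is Frobenius. Its short exact sequences are triangles in $\D(X)$, so its stable category carries the triangulated structure fixed above. Finally, the stable category of a Frobenius category is equivalent to the homotopy category of acyclic complexes of projective objects \cite[Sec.~4.4]{Kr22}, which here is $\Ktac(\FC(X))$.
\end{proof}

The next two lemmas make no assumption on how coproducts in $\Dsg(X)$ relate to those in $\D(X)$; both rest on a diagonal argument. The length computation that ends the first proof is due to Avramov and Veliche \cite[Sec.~6]{AV}.

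\begin{lem}
\label{lem:gor}
If $\Dsg(X)$ has countable coproducts, then $X$ is Gorenstein.
\end{lem}

\begin{proof}
Morphisms of level at most $n$ are closed under composition. Indeed, given $\sigma^{-1}\gamma\colon M\to N$ and $\tau^{-1}\delta\colon N\to L$, a homotopy pushout of $\sigma$ and $\delta$ yields $\delta'\sigma=\sigma'\delta$ with $\Cone\sigma'\cong\Cone\sigma$, and the composite is $(\sigma'\tau)^{-1}\delta'\gamma$.

We claim that for each object $M$ the levels in $\Homsg(M,M)$ are bounded. Let $Q$ be a coproduct in $\Dsg(X)$ of countably many copies of $M$. Choose $n_i\ge i$ such that the $i$th structure morphism $\kappa_i\colon M\to Q$ has level at most $n_i$. If the claim fails, then for each $i$ there is an endomorphism $\varphi_i$ that is not of level at most $n_i$. Let $\varphi\colon Q\to M$ satisfy $\varphi\kappa_i=\varphi_i$ for all $i$. For $i\gg0$ both $\varphi$ and $\kappa_i$ have level at most $n_i$, and then so has $\varphi_i$. This contradiction proves the claim.

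Fix $x\in X$, and let $A=\OO_{X,x}$ have residue field $k$. The morphism $f\colon\Spec A\to X$ is flat, and $f^*f_*$ is isomorphic to the identity. By Fact~\ref{fct:push} both $f^*$ and $f_*$ induce functors of singularity categories, and these do not increase levels. The claim, applied to $f_*k$, therefore shows that the levels in $\Homsg(k,k)$ are bounded, where the hom-set is now taken over $A$.

Let $P$ be the minimal free resolution of $k$ over the completion $\widehat A$. Finitely generated $\widehat A$-modules are Matlis duals of $A$-modules and hence cotorsion over $A$. So the modules $W_n=P_n$ and $C_n=\Co_n(P)$ provide triangles \eqref{eq:syz} for $C=k$. By Lemma~\ref{lem:hom}(a) the $A$-module $\Homsg(k,k)$ is a quotient of $\Ext^n_A(k,C_n)$ for some $n$, and so it has finite length. By the same lemma, the triangles $P_{<n}\to k\to\Sigma^nC_n$ induce an exact sequence
\[
  \Homsg(k,k)\lra\varinjlim\nolimits_n\Hom(k,\Sigma P_{<n})\lra\Ext^1_A(k,k)\,,
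\]
whose middle term must then have finite length. If $I$ is an injective resolution of $A$, then $I\otimes_AP_{<n}$ is one of $P_{<n}$. Hence one has
\[
  \Hom(k,\Sigma P_{<n})\cong\HH_{-1}(\Hom_A(k,I)\otimes_AP_{<n})\cong\bigoplus_{i<n}\Ext_A^{i+1}(k,A)\otimes_k\Tor^A_i(k,k)\,,
\]
and the transition maps are the inclusions. It follows that $\Tor_i^A(k,k)=0$ holds for some $i\ge0$, or that $\Ext^i_A(k,A)=0$ holds for all $i\gg0$. In the first case $A$ is regular, so in either case it is Gorenstein.
\end{proof}

\begin{lem}
\label{lem:dim}
If $\Dsg(X)$ has countable coproducts, then $\dim X$ is finite.
\end{lem}

\begin{proof}
Assume not. There is then an affine open subset $j\colon\Spec A\to X$ with prime ideals $\fp_1,\fp_2,\dots$ of heights $h_1<h_2<\cdots$. Set $I_m=j_*E(A/\fp_m)$, and for $N\in\Db(X)$ set
\[
  T_m(N)=\HH_{h_m}(k(\fp_m)\Lt_{A_{\fp_m}}N_{\fp_m})\,.
\]
The ring $A$ is Gorenstein by Lemma~\ref{lem:gor}, so one has $\fd I_m\le h_m$ and $T_m(I_m)\ne0$.

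Consider the category whose objects are sequences of abelian groups and whose morphisms are sequences of homomorphisms, two of them being identified if they agree for $m\gg0$. If $\Cone\sigma$ has finite flat dimension, then $T_m(\sigma)$ is invertible for $m\gg0$. Hence the functors $T_m$ together induce a functor from $\Dsg(X)$ to this category. For each morphism $\varphi$ in $\Dsg(X)$ used below, fix a sequence $(T_m(\varphi))_m$ that represents its image, taking the natural one if $\varphi$ is given in $\Db(X)$.

Form $M=\bigoplus_mI_m$ and $N=\bigoplus_{i\ge1}M$ in $\D(X)$; both belong to $\Db(X)$. Let $e_i\colon M\to N$ be the inclusions and $\varepsilon_m\colon M\to M$ the projection onto the summand $I_m$. Let $\kappa_i\colon M\to Q$ for $i\ge1$ be a coproduct in $\Dsg(X)$, and define $u\colon Q\to N$ by $u\kappa_i=e_i$. Choose $m_1<m_2<\cdots$ with
\[
  T_{m_i}(u)\,T_{m_i}(\kappa_i)=T_{m_i}(e_i)\quad\text{for all }i\,.
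\]
Define $q\colon N\to M$ in $\D(X)$ by $qe_i=\varepsilon_{m_i}$. Each $\varepsilon_m$ factors through $I_m$ and is thus zero in $\Dsg(X)$. Therefore $qu\kappa_i=0$ holds for all $i$, whence $qu=0$. For $i\gg0$ and $m=m_i$ one now gets
\[
  0=T_m(q)\,T_m(u)\,T_m(\kappa_i)=T_m(qe_i)=T_m(\varepsilon_m)\,,
\]
which contradicts $T_m(I_m)\ne0$.
\end{proof}

For semi-separated schemes, compact generation in the next lemma is noted in \cite[Rmk.~4.3]{CDEHLT}.

\begin{lem}
\label{lem:compact}
If $X$ is Gorenstein of finite Krull dimension $d$, then $\Dsg(X)$ is compactly generated by the coherent sheaves.
\end{lem}

\begin{proof}
Set $e=c+2d+2$. Let $\N$ be a coherent sheaf and $M$ a complex with homology in degrees $-c,\dots,0$. We claim that
\begin{equation}
  \label{eq:stable}
  \Hom(\N,\Sigma^iM)\lra\Homsg(\N,\Sigma^iM)\quad\text{is bijective for }i\ge e\,.
\end{equation}
Take a triangle $M\to C\to F$ as in Theorem~\ref{thm:complete}. One has $\inf F\ge-c$, so each stalk $F_x$ is isomorphic to a complex of flat modules in degrees $-c,\dots,0$. Flat $\OO_{X,x}$-modules have injective dimension at most $d$, so $\Ext^n(\N_x,F_x)$ vanishes for $n>c+d$. Sheaf cohomology on $X$ vanishes above degree $d$, so the local-to-global spectral sequence yields $\Hom(\N,\Sigma^nF)=0$ for $n>c+2d$. We may thus replace $M$ by $C$. Theorem~\ref{thm:main} and Corollary~\ref{cor:noeth} give $\Sigma^{-d}\N\in\sfL(X)$. For $i>d$ the object $\Sigma^{-i}\N$ is hence in $\sfL(X)$ and has no non-zero morphism to a flat-cotorsion object. Now \eqref{eq:stable} follows from Lemma~\ref{lem:hom}(b).

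By Theorems \ref{thm:Phi} and \ref{thm:main}, every family in $\Dsg(X)$ is isomorphic to a family $\{\Sigma^eG^\lambda\}$ with $G^\lambda\in\Gor(X)$, and its coproduct is formed in $\D(X)$. The category $\Qcoh(X)$ is locally noetherian, so $\Hom(\N,\Sigma^e-)$ preserves coproducts of complexes with $\sup\le0$. By \eqref{eq:stable} the sheaf $\N$ is compact in $\Dsg(X)$.

Assume that $G\in\Gor(X)$ has $\Homsg(\N,\Sigma^iG)=0$ for all $i$ and all coherent $\N$. By \eqref{eq:stable} and Baer's criterion, $G$ has a bounded injective resolution in $\Qcoh(X)$. Injective sheaves restrict to injective modules on affine open subsets, see \cite[Sec.~II.7]{Har}, so they have flat dimension at most $d$. Thus $G$ is zero in $\Dsg(X)$.
\end{proof}

\begin{thm}
\label{thm:coprod}
For a noetherian scheme $X$ the following are equivalent.
\begin{eqc}
\item $X$ is Gorenstein of finite Krull dimension.
\item $\Phi$ is an equivalence of triangulated categories.
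\item $\Dsg(X)$, $\StGor(X)$, and $\Ktac(\FC(X))$ are equivalent as categories.
\item $\Dsg(X)$ is compactly generated.
\item $\Dsg(X)$ has countable coproducts.
\end{eqc}
\end{thm}

\begin{proof}
Condition $(i)$ implies $(ii)$ by Corollary~\ref{cor:noeth}, $(ii)$ implies $(iii)$ by Proposition~\ref{prp:frob}, and $(iii)$ implies $(v)$ by Theorem~\ref{thm:Phi}. Further, $(i)$ implies $(iv)$ by Lemma~\ref{lem:compact}, and $(iv)$ implies $(v)$ by definition. Lemmas \ref{lem:gor} and \ref{lem:dim} show that $(v)$ implies $(i)$.
\end{proof}

One might hope to add the last two conditions to Theorem~\ref{thm:main}. That is not possible, even for an affine scheme with two points.

\begin{exa}
\label{exa:nonnoeth}
Let $k$ be a field and $(V,\fm)$ the valuation domain obtained by localizing $k[t^{1/2^n}\mid n\ge0]$ at the ideal generated by the roots of $t$. Set
\[
  R=V[\epsilon]/(\epsilon^2,\epsilon\fm)=V\oplus k\epsilon\qquad\text{and}\qquad B=R/\fm=k[\epsilon]/(\epsilon^2)\,.
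\]
The ideal $\fm$ of $R$ is idempotent. It is also flat, being the direct limit of copies of $R$ along multiplication by the elements $t^{1/2^n}$.

For an $R$-module $M$ one has $\fm\otimes_RM\cong\fm\otimes_RM/\epsilon M$. The $V$-module $M/\epsilon M$ has a flat resolution of length $1$, which $\fm\otimes_R-$ turns into a flat resolution over $R$. So $\fm\otimes_RM$ has finite flat dimension for every bounded complex $M$, and $M\to B\Lt_RM$ is invertible in $\Dsg(\Spec R)$. For a $B$-complex $N$ one has $\fm\otimes_RN=0$ and hence $B\Lt_RN\cong N$. As $\fd_RB\le1$ holds, restriction and $B\Lt_R-$ both preserve boundedness and finite flat dimension. They therefore induce an equivalence $\Dsg(\Spec R)\simeq\Dsg(\Spec B)$, and this category is compactly generated by Lemma~\ref{lem:compact}.

The $R$-module $E=\fm^+$ is injective. It is annihilated by $\epsilon$ and divisible over $V$. The complex $B\Lt_RE$ is the cone of the surjection $\fm\otimes_VE\to E$, so it is $\Sigma\Tor_1^V(k,E)$ with $\epsilon$ acting as zero. The exact sequence $0\to k^+\to V^+\to E\to0$ and the equality $k\otimes_VV^+=0$ show that $\Tor_1^V(k,E)$ maps onto $k^+$. Thus $B\Lt_RE$ is a shift of a non-zero $k$-vector space and has infinite flat dimension over $B$. It follows that $\fd_RE$ is infinite, so by Theorem~\ref{thm:main} the functor $\Phi$ is not an equivalence.
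\end{exa}

\section{Gorenstein schemes of arbitrary Krull dimension}
\label{sec:inf}

\noindent
Let $X$ be noetherian. If $X$ is Gorenstein of infinite dimension, then $\Phi$ is not an equivalence, and it remains to find its image. For $M\in\Db(X)$ the \emph{large restricted flat dimension} is
\[
  \Rfd M=\sup\{\depth\OO_{X,x}-\depth M_x\mid x\in X\}\,,
\]
where $\depth M_x=\inf\{i\mid\Ext^i_{\OO_{X,x}}(k(x),M_x)\ne0\}$.

\begin{fct}
\label{fct:gfd}
Let $A$ be a noetherian ring and $M$ a complex with bounded homology. Write $\Gfd$ for the Gorenstein flat dimension.
\begin{prt}
\item One has $\Gfcd M=\Gfd_AM$; see \cite[Cor.~5.8]{CELTWY}.
\item Gorenstein flatness of modules can be tested at the prime ideals \cite[Thm.~1.6]{CET21}, so one has $\Gfd_AM=\sup_\fp\Gfd_{A_\fp}M_\fp$.
\item If $\Gfd_AM$ is finite, then it equals $\Rfd M$; see \cite[Thm.~8.8]{ISW}.
\item If $M$ is a finitely generated module, then $\Rfd M$ is finite; see \cite[Thm.~1.1]{AIL}.
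\item If $A$ is local and its residue field has finite Gorenstein flat dimension, then $A$ is Gorenstein; see \cite[Thm.~5.2.10]{Chr}.
\end{prt}
\end{fct}

Theorem~\ref{thm:local} and parts (a) and (b) yield
\begin{equation}
  \label{eq:stalk}
  \Gfcd M=\sup\{\Gfd_{\OO_{X,x}}M_x\mid x\in X\}\quad\text{for }M\in\Db(X)\,.
\end{equation}
If every term on the right is finite, then the supremum is $\Rfd M$ by part (c). The complexes with $\Rfd M<\infty$ form a thick subcategory of $\Db(X)$, which thus contains those with $\Gfcd M<\infty$. Let $\Dsg^{\mathrm{r}}(X)\subseteq\Dsg(X)$ be its quotient by the complexes of finite flat dimension; it contains the image of $\Phi$. Since $\Rfd M\le\dim X+\sup M$ holds, one has $\Dsg^{\mathrm{r}}(X)=\Dsg(X)$ when $\dim X$ is finite.

\begin{thm}
\label{thm:inf}
For a noetherian scheme $X$ the following are equivalent.
\begin{eqc}
\item $X$ is Gorenstein.
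\item $\Gfcd M=\Rfd M$ holds for all $M\in\Db(X)$.
\item $\Phi\colon\StGor(X)\to\Dsg^{\mathrm{r}}(X)$ is an equivalence of triangulated categories.
\item $\Gfcd\N$ is finite for all coherent sheaves $\N$.
\end{eqc}
\end{thm}

\begin{proof}
\imp{i}{ii} The local rings of $X$ are Gorenstein of finite dimension. By Corollary~\ref{cor:noeth} and Fact~\ref{fct:gfd}(a), every term on the right in \eqref{eq:stalk} is finite.

\imp{ii}{iii} This follows from the description of the image in Theorem~\ref{thm:Phi}.

\imp{iii}{iv} Apply Fact~\ref{fct:gfd}(d) on each $U_k$ to see that $\N$ belongs to $\Dsg^{\mathrm{r}}(X)$, and then use Theorem~\ref{thm:Phi}.

\imp{iv}{i} The residue field at a closed point $x$ is a coherent sheaf, so $\OO_{X,x}$ is Gorenstein by \eqref{eq:stalk} and Fact~\ref{fct:gfd}(e). Every local ring of $X$ is a localization of one of these.
\end{proof}

\appendix
\stepcounter{section}
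\section*{Appendix: Comparison in the semi-separated case}

\noindent
Let $X$ be semi-separated. The flat and the cotorsion sheaves then form a complete hereditary cotorsion pair in $\Qcoh(X)$, see \cite[Rmk.~2.4]{CET21}, so the constructions in \cite{CDEHLT} apply. Corollary~\ref{cor:structure}(c) identifies the categories $\Cot(X)$ and $\FC(X)$ with those used there. Recall also that the cycles in an acyclic complex of cotorsion sheaves are cotorsion; see \cite[Thm.~3.3]{CET21} and \cite{PS}.

\begin{prp}
\label{prp:compare}
For a semi-separated scheme $X$ the following assertions hold.
\begin{prt}
\item $\Gor(X)$ is the category of Gorenstein flat-cotorsion sheaves.
\item The natural functor $\Db(\Cot(X))/\Kb(\FC(X))\to\Dsg(X)$ is an equivalence. Under it, the functor and the defect category from \cite[Thm.~2.1 and Def.~2.2]{CDEHLT} correspond to $\Phi$ and $\Ddef(X)$.
\item $\Gfcd$ is the Gorenstein flat-cotorsion dimension from \cite[Def.~3.5 and Sec.~4]{CDEHLT}.
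\end{prt}
\end{prp}

\begin{proof}
(a): The triangles \eqref{eq:tac} are short exact sequences of sheaves. They amount to an acyclic complex $T$ of flat-cotorsion sheaves, whose cycles are automatically cotorsion. By dimension shifting, the cycles all lie in $\sfL(X)$ if and only if $\Hom(T,W)$ is acyclic for every flat-cotorsion sheaf $W$.

(b): The exact category $\Cot(X)$ has enough injectives, namely the injective sheaves. By \cite[Prop.~1.2(b)]{CDEHLT} the category $\mathsf{T}=\Db(\Cot(X))$ is therefore a full triangulated subcategory of $\Db(X)$. It has $\mathsf{P}=\Kb(\FC(X))$ as a thick subcategory. As noticed after Definition~\ref{dfn:sg}, every object of $\Dsg(X)$ is isomorphic to one from $\mathsf{T}$.

Let $F\to T$ be a morphism with $T\in\mathsf{T}$ and $\fd F\le n$. Theorem~\ref{thm:complete}, applied to $\Sigma^{-n}F$, yields a morphism $F'\to F$ with $\fd F'\le n-1$ and cone in $\mathsf{P}$. By iteration one can make $\fd F'$ so small that $\Hom(F',T)=0$ holds; see \eqref{eq:orth}. Hence $F\to T$ factors through an object of $\mathsf{P}$. Applied to identity morphisms, this shows that $\mathsf{P}$ consists of the objects in $\mathsf{T}$ of finite flat dimension. The factorization property is then Verdier's criterion for $\mathsf{T}/\mathsf{P}\to\Dsg(X)$ to be fully faithful; see \cite[Lem.~4.7.1]{Kr10}. The last assertion holds because both functors on $\StGor(X)$ are induced by inclusion.

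(c): Let $W$ be a semi-flat-cotorsion replacement of $M$ and $n\ge\sup M$ an integer. There is a triangle
\[
  W_{<n}\lra M\lra\Sigma^n\Co_n(W)\,.
\]
The sheaf $\Co_n(W)$ is cotorsion, as one sees by splicing $W_{\ge n}$ with an injective resolution of it. By adjunction and \cite[Prop.~1.6]{CELTWY}, the complex $W$ restricts to a semi-flat complex of modules on each $U_k$. The same is then true of $W_{<n}$, whence $\fd W_{<n}\le n-1$. By Proposition~\ref{prp:crit} one has $\Gfcd M\le n$ if and only if $\Co_n(W)$ is in $\Gor(X)$, and this is the condition in \cite[Def.~3.5]{CDEHLT}. As both dimensions are at least $\sup M$, they agree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} L.~L. Avramov and H.-B. Foxby, \emph{Homological dimensions of unbounded complexes}, J. Pure Appl. Algebra \textbf{71} (1991), 129--155.

\bibitem{AIL} L.~L. Avramov, S.~B. Iyengar, and J. Lipman, \emph{Reflexivity and rigidity for complexes, I. Commutative rings}, Algebra Number Theory \textbf{4} (2010), 47--86.

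\bibitem{AV} L.~L. Avramov and O. Veliche, \emph{Stable cohomology over local rings}, Adv. Math. \textbf{213} (2007), 93--139.

\bibitem{BBD} A.~A. Beilinson, J. Bernstein, and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{Bel} A. Beligiannis, \emph{The homological theory of contravariantly finite subcategories: Auslander-Buchweitz contexts, Gorenstein categories and (co-)stabilization}, Comm. Algebra \textbf{28} (2000), 4547--4596.

\bibitem{BJO} P.~A. Bergh, D.~A. Jorgensen, and S. Oppermann, \emph{The Gorenstein defect category}, Q. J. Math. \textbf{66} (2015), 459--471.

\bibitem{BEE} L. Bican, R. El Bashir, and E. Enochs, \emph{All modules have flat covers}, Bull. London Math. Soc. \textbf{33} (2001), 385--390.

\bibitem{Bon} M.~V. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

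\bibitem{Buc} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate-cohomology over Gorenstein rings}, University of Hannover, 1986.

\bibitem{Chr} L.~W. Christensen, \emph{Gorenstein dimensions}, Lecture Notes in Math., vol. 1747, Springer, 2000.

\bibitem{CDEHLT} L.~W. Christensen, N. Ding, S. Estrada, J. Hu, H. Li, and P. Thompson, \emph{The singularity category of an exact category applied to characterize Gorenstein schemes}, arXiv:2009.03270, version of 5 May 2022.

\bibitem{CELTW} L.~W. Christensen, S. Estrada, L. Liang, P. Thompson, and J. Wang, \emph{One-sided Gorenstein rings}, arXiv:2308.13669.

\bibitem{CELTWY} L.~W. Christensen, S. Estrada, L. Liang, P. Thompson, D. Wu, and G. Yang, \emph{A refinement of Gorenstein flat dimension via the flat-cotorsion theory}, J. Algebra \textbf{567} (2021), 346--370.

\bibitem{CET20} L.~W. Christensen, S. Estrada, and P. Thompson, \emph{Homotopy categories of totally acyclic complexes with applications to the flat--cotorsion theory}, Contemp. Math., vol. 751, Amer. Math. Soc., 2020, pp.~99--118.

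\bibitem{CET21} L.~W. Christensen, S. Estrada, and P. Thompson, \emph{The stable category of Gorenstein flat sheaves on a noetherian scheme}, Proc. Amer. Math. Soc. \textbf{149} (2021), 525--538.

\bibitem{EP} A.~I. Efimov and L. Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory \textbf{9} (2015), 1159--1292.

\bibitem{EO} R. El Maaouy and H. Ouberka, \emph{Approximations and Hovey triples by objects of finite homological dimensions: Applications to sheaves}, arXiv:2604.25523.

\bibitem{Emm} I. Emmanouil, \emph{On the finiteness of Gorenstein homological dimensions}, J. Algebra \textbf{372} (2012), 376--396.

\bibitem{Har} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math., vol. 20, Springer, 1966.

\bibitem{IY} O. Iyama and D. Yang, \emph{Quotients of triangulated categories and equivalences of Buchweitz, Orlov, and Amiot-Guo-Keller}, Amer. J. Math. \textbf{142} (2020), 1641--1659.

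\bibitem{ISW} S. Iyengar and S. Sather-Wagstaff, \emph{G-dimension over local homomorphisms. Applications to the Frobenius endomorphism}, Illinois J. Math. \textbf{48} (2004), 241--272.

\bibitem{Jor} P. J{\o}rgensen, \emph{Abelian subcategories of triangulated categories induced by simple minded systems}, Math. Z. \textbf{301} (2022), 565--592.

\bibitem{Kr05} H. Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem{Kr10} H. Krause, \emph{Localization theory for triangulated categories}, London Math. Soc. Lecture Note Ser., vol. 375, Cambridge Univ. Press, 2010, pp.~161--235.

\bibitem{Kr22} H. Krause, \emph{Homological theory of representations}, Cambridge Stud. Adv. Math., vol. 195, Cambridge Univ. Press, 2022.

\bibitem{MS} D. Murfet and S. Salarian, \emph{Totally acyclic complexes over Noetherian schemes}, Adv. Math. \textbf{226} (2011), 1096--1133.

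\bibitem{Nee} A. Neeman, \emph{Triangulated categories}, Ann. of Math. Stud., vol. 148, Princeton Univ. Press, 2001.

\bibitem{Pos} L. Positselski, \emph{Contraherent cosheaves on schemes}, arXiv:1209.2995.

\bibitem{PS} L. Positselski and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Flat quasi-coherent sheaves as directed colimits, and quasi-coherent cotorsion periodicity}, arXiv:2212.09639.

\bibitem{SS} A. Sl\'avik and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On flat generators and Matlis duality for quasicoherent sheaves}, Bull. Lond. Math. Soc. \textbf{53} (2021), 63--74.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Wei} J. Wei, \emph{Relative singularity categories, Gorenstein objects and silting theory}, arXiv:1504.06738.

\end{thebibliography}

\end{document}
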